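# A Short Proof of the MMSE Phase Transition for Compressive Measurements of a Gaussian Mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renna, Calderbank, Carin and Rodrigues showed that the largest rank $s_{\max}$ among the components of a Gaussian mixture governs its reconstruction from noisy linear measurements. As the noise vanishes, the minimum mean-squared error (MMSE) has a positive floor with fewer than $s_{\max}$ measurements and tends to zero with more than $s_{\max}$. We give a short, self-contained proof for both random and optimally designed kernels. Sufficiency, the harder direction, follows from a dimension count and one inequality for a ridge estimator. It needs no classification error bounds, Wiener filter calculations or case distinctions. As by-products, for random kernels we settle the case of exactly $s_{\max}$ measurements and bound the rate at which the MMSE decays.

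## I. Introduction

Compressive sensing recovers a structured signal from fewer linear measurements than its ambient dimension. The basic example is a fixed $s$-sparse vector, which is determined almost surely by $s+1$ noiseless Gaussian measurements [1]. Similar counts hold for low-rank matrices [2] and for general low-dimensional distributions [3], [4].

A Gaussian mixture model (GMM) with low-rank covariances describes such structure statistically, since its samples lie in a finite union of affine spaces. Renna, Calderbank, Carin and Rodrigues [5] asked how many noisy measurements of a GMM signal make the MMSE vanish with the noise. With $\ell$ measurements, noise variance $\sigma^2$ and largest component rank $s_{\max}$, their main result is

$$
\ell>s_{\max}\quad\Longrightarrow\quad \lim_{\sigma\to0}\mathrm{MMSE}=0\quad\Longrightarrow\quad \ell\ge s_{\max}. \tag{1}
$$

It holds with probability one for a Gaussian measurement kernel [5, Theorems 2 and 3], and also for the kernel that minimizes the MMSE under a power constraint [5, Theorem 6].

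Most of the work lies in the first implication. The proof in [5] estimates the class and then applies the Wiener filter of that class. It separates three cases for each pair of classes. Two rely on misclassification theorems from [6], and the third on four trace limits for a mismatched filter. The later extension to side information [7] also classifies and then reconstructs.

A second proof can be assembled from general results. Almost-sure injectivity theorems [3], [4] give a measurable decoder in the absence of noise, and the MMSE continuity theorem of Domanovitz and Khina [8] then passes to small noise. That route leaves the work to the cited theorems. The argument below constructs no noiseless decoder and needs no continuity or approximation theorem.

This paper provides:

- A proof of (1) for arbitrary means, covariances and weights, with random or designed kernels (Theorems 2, 3 and 6). Beyond linear algebra and basic facts about Gaussian vectors, it uses only Fubini's theorem and dominated convergence.
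- Two supplements for random kernels, which the proof of (1) does not use: an exact criterion at $\ell=s_{\max}$ (Theorem 4), and upper bounds matching the decay rates observed numerically in [5] (Theorem 5).

The expansions and the water-filling kernel that [5] obtains for a single Gaussian are separate results, which we neither use nor rederive.

Both steps of our sufficiency proof have precedents. Fixing the signal before drawing the kernel is the standard reason that one extra measurement suffices [1], [2], and exchanging the two by Fubini's theorem is standard in lossless analog compression [3], [4]. The resulting inequality (4) is an elementary analogue of the pointwise Hölder estimates in [9]. Comparing a penalized least-squares minimizer with the true signal is the usual first step in the analysis of Tikhonov regularization [10]. Our contribution is to combine the two: with penalty weight $\sigma^2$, a single comparison gives both pointwise convergence and an integrable bound on the squared error. From [5] we keep the idea of conditioning on the class for necessity, and that of bounding a designed kernel by a random one.

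Section II fixes the model. Section III proves an error floor for one Gaussian, Section IV treats mixtures, and Section V treats designed kernels. Section VI concludes. The Appendices prove the two supplements.

Throughout, $\|\cdot\|$ is the Euclidean norm or the associated operator norm, $(\cdot)^\top$ is the transpose, and $\mathrm{Im}(\cdot)$ is the column space.

## II. System model

A signal $x\in\mathbb R^n$ is observed through

$$
y=\Phi x+\sigma w, \tag{2}
$$

where $\Phi\in\mathbb R^{\ell\times n}$, $\sigma>0$, and $w\sim\mathcal N(0,I_\ell)$ is independent of the source. The class $c$ equals $k\in\{1,\dots,K\}$ with probability $p_k>0$, and $x\sim\mathcal N(\mu_k,\Sigma_k)$ given $c=k$. Put

$$
V_k=\mathrm{Im}(\Sigma_k),\qquad s_k=\dim V_k,\qquad s_{\max}=\max_k s_k .
$$

Class $k$ is supported on $A_k=\mu_k+V_k$, so $x$ lies almost surely in $A=\bigcup_k A_k$.

For a given kernel,

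$$
\mathrm{MMSE}(\sigma^2,\Phi)=\min_f\ \mathbb E\|x-f(y)\|^2,
$$

where $f$ ranges over measurable maps. The conditional mean attains the minimum. Expectations are always over the source and the noise, with $\Phi$ held fixed.

A *random kernel* has i.i.d. zero-mean Gaussian entries of fixed positive variance, and is independent of the source and the noise. For such a kernel and any fixed subspace $L\subseteq\mathbb R^n$,

$$
\dim(\Phi L)=\min\{\ell,\dim L\}\quad\text{with probability one.} \tag{3}
$$

Indeed, in an orthonormal basis of $L$, the restriction of $\Phi$ is again an i.i.d. Gaussian matrix. Each of its maximal minors is a nonzero polynomial in the entries, and so is almost surely nonzero.

## III. Gaussian sources

When there are too few measurements, one independent coordinate of a Gaussian source goes unobserved.

**Theorem 1.** *In the model (2), let $x\sim\mathcal N(\mu,\Sigma)$ with $\operatorname{rank}\Sigma>\ell$, and let $\lambda$ be the smallest positive eigenvalue of $\Sigma$. Then $\mathrm{MMSE}(\sigma^2,\Phi)\ge\lambda$ for every $\Phi$ and $\sigma$.*

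*Proof.* Write $x=\mu+\Sigma^{1/2}g$ with $g\sim\mathcal N(0,I_n)$. Since $\dim\mathrm{Im}(\Sigma)>\ell$, some unit vector $u\in\mathrm{Im}(\Sigma)$ satisfies $\Phi\Sigma^{1/2}u=0$. The standard normal variable $t=u^\top g$ is independent of $(g-tu,w)$. This pair determines both $x_0=x-t\Sigma^{1/2}u$ and $y=\Phi x_0+\sigma w$. Hence every square-integrable estimate $f(y)$ satisfies

$$
\mathbb E\|x-f(y)\|^2=\mathbb E\|x_0-f(y)\|^2+u^\top\Sigma u\ge\lambda. \qquad\blacksquare
$$

## IV. GMM sources

### A. Necessary condition

**Theorem 2.** *In the model (2) with a GMM source, suppose that $\ell<s_{\max}$. Then $\mathrm{MMSE}(\sigma^2,\Phi)$ is bounded below by a positive constant independent of $\Phi$ and $\sigma$.*

*Proof.* Choose $k$ with $s_k>\ell$, and let $\lambda$ be the smallest positive eigenvalue of $\Sigma_k$. By Theorem 1, every estimator has mean-squared error at least $\lambda$ given $c=k$. Its overall error is therefore at least $p_k\lambda$. $\blacksquare$

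### B. Sufficient condition

We bound the MMSE by the error of the ridge estimator

$$
\hat x\in\arg\min_{z\in A}\ \big\{\|y-\Phi z\|^2+\sigma^2\|z\|^2\big\}.
$$

On each $A_k$ the objective is a strictly convex quadratic, whose minimizer is affine in $y$. We take the best of these $K$ points and break ties by the smallest index, so $\hat x$ is a measurable function of $y$.

**Theorem 3.** *In the model (2) with a GMM source and a random kernel, suppose that $\ell>s_{\max}$. Then, with probability one, $\mathrm{MMSE}(\sigma^2,\Phi)\to0$ as $\sigma\to0$.*

*Proof.* *Step 1: count dimensions.* Fix $x\in\mathbb R^n$. Every difference $z-x$ with $z\in A$ lies in one of the $K$ subspaces

$$
V_k+\mathbb R(\mu_k-x).
$$

Each has dimension at most $s_{\max}+1\le\ell$, so by (3) the kernel is almost surely injective on all of them. This is a Borel condition on $(x,\Phi)$: it says that multiplication by $\Phi$ preserves the rank of each matrix $[\Sigma_k,\ \mu_k-x]$. By Fubini's theorem, almost every $\Phi$ satisfies it for almost every $x$ drawn from the source.

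Fix such a $\Phi$. An injective linear map on a finite-dimensional space is bounded below. Thus, for almost every $x$, there is $\kappa(x)<\infty$ such that

$$
\|z-x\|\le\kappa(x)\,\|\Phi(z-x)\|\qquad\text{for all }z\in A. \tag{4}
$$

*Step 2: compare with the true signal.* Put $r=(\|x\|^2+\|w\|^2)^{1/2}$. Since $x\in A$, the definition of $\hat x$ gives

$$
\|y-\Phi\hat x\|^2+\sigma^2\|\hat x\|^2\ \le\ \|y-\Phi x\|^2+\sigma^2\|x\|^2=\sigma^2r^2 .
$$

So $\hat x$ and $x$ both lie within $r$ of the origin, and $\Phi\hat x$ and $\Phi x$ both lie within $\sigma r$ of $y$. Therefore

$$
\|\hat x-x\|\le2r,\qquad \|\Phi(\hat x-x)\|\le2\sigma r. \tag{5}
$$

By (4) and the second bound, $\|\hat x-x\|\le 2\sigma r\kappa(x)\to0$ almost surely. By the first bound, $\|\hat x-x\|^2\le4r^2$, which is integrable and does not depend on $\sigma$. Dominated convergence gives

$$
\mathrm{MMSE}(\sigma^2,\Phi)\le\mathbb E\|\hat x-x\|^2\longrightarrow0. \qquad\blacksquare
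$$

This proof does not use Gaussianity of the source or of the noise. It applies whenever $x\in A$ almost surely and $x$ and $w$ have finite second moments.

### C. The MMSE phase transition

Theorems 2 and 3 complete the proof of (1) for random kernels. At $\ell=s_{\max}$, it is observed in [5] that an error floor may or may not occur. The first supplement says exactly when it does.

**Theorem 4.** *In the model (2) with a GMM source and a random kernel, suppose that $\ell=s_{\max}\ge1$. If all classes of rank $s_{\max}$ have the same affine support, then with probability one the MMSE tends to zero as $\sigma\to0$. Otherwise, with probability one, it is bounded away from zero.*

*Proof.* See Appendix A. $\blacksquare$

The experiments in [5] show decay of order $\sigma$ when $\ell=s_{\max}+1$, and of order $\sigma^2$ for larger $\ell$. The inequalities (5) yield these rates as upper bounds for every mixture.

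**Theorem 5.** *Under the hypotheses of Theorem 3, with probability one,*

$$
\mathrm{MMSE}(\sigma^2,\Phi)=O\big(\sigma^{\min\{2,\ \ell-s_{\max}\}}\big)\qquad\text{as }\sigma\to0,
$$

*where the implied constant depends on $\Phi$ and on the mixture.*

*Proof.* See Appendix B. $\blacksquare$

## V. Designed kernels

Now let the kernel be optimized separately at each noise level, under the power constraint of [5]:

$$
\mathrm{MMSE}^\star(\sigma^2)=\inf\big\{\mathrm{MMSE}(\sigma^2,\Phi):\ \operatorname{tr}(\Phi\Phi^\top)\le\ell\big\}.
$$

**Theorem 6.** *In the model (2) with a GMM source, $\mathrm{MMSE}^\star(\sigma^2)$ is bounded away from zero if $\ell<s_{\max}$, and tends to zero as $\sigma\to0$ if $\ell>s_{\max}$.*

*Proof.* The bound in Theorem 2 is uniform in $\Phi$, which gives the first claim. For the second, take one kernel $\Phi$ satisfying the conclusion of Theorem 3, and choose $a>0$ so that $a\Phi$ meets the constraint. Then

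$$
\mathrm{MMSE}^\star(\sigma^2)\le\mathrm{MMSE}(\sigma^2,a\Phi)=\mathrm{MMSE}(\sigma^2/a^2,\Phi)\longrightarrow0.\qquad\blacksquare
$$

## VI. Conclusion

The phase transition of [5] comes down to two dimension counts. Below $s_{\max}$ measurements, every kernel misses an independent coordinate of some class. Above $s_{\max}$, the possible errors around a fixed signal lie in finitely many subspaces on which a random kernel is injective. A ridge penalty of weight $\sigma^2$ turns this injectivity into convergence in mean square, without any need to identify the class.

## Appendix A. Proof of Theorem 4

By (3), we may assume that $\Phi$ is injective on every $V_k$. There are then affine maps $f_k:\mathbb R^\ell\to\mathbb R^n$ with $f_k(\Phi z)=z$ for all $z\in A_k$.

### A. One support of dimension $\ell$

Label this support $A_1$. Step 1 of the proof of Theorem 3 applies to each class $m$ with $s_m<\ell$. For almost every $\Phi$, it shows that almost surely

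$$
\Phi x\in\Phi A_m\iff x\in A_m\qquad\text{whenever }s_m<\ell. \tag{6}
$$

Estimate $x$ by $f_j(y)$, where $j$ is the first index $m$ with $s_m<\ell$ and $\operatorname{dist}(y,\Phi A_m)\le\sqrt\sigma$. If there is no such index, set $j=1$.

Fix $(x,w)$ with $x\in A$ satisfying (6). Since $\|y-\Phi x\|=\sigma\|w\|$, for all small $\sigma$ an index $m$ with $s_m<\ell$ passes the distance test exactly when $\Phi x\in\Phi A_m$, that is, when $x\in A_m$. If none passes, then $x\in A_1$. In either case $x\in A_j$, so the error equals $\|f_j(y)-f_j(\Phi x)\|$ and tends to zero.

For $\sigma\le1$, the error is at most $\|x\|+\max_k\|f_k(y)\|\le C(1+\|x\|+\|w\|)$, where $C$ depends only on $\Phi$ and the mixture. Dominated convergence gives the claim.

### B. Two distinct supports of dimension $\ell$

Suppose that $s_k=s_m=\ell$ and $A_k\ne A_m$. Then $\Phi V_k=\Phi V_m=\mathbb R^\ell$, so $\Phi x$ has everywhere positive densities $q_k$ and $q_m$ under these two classes. The maps $f_k$ and $f_m$ differ, because their ranges are $A_k$ and $A_m$.

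Revealing $w$ to the decoder cannot increase the MMSE, and the optimal estimate then becomes $h(\Phi x)=\mathbb E[x\mid\Phi x]$. Keeping only the contributions of classes $k$ and $m$, we obtain

$$
\begin{aligned}
\mathrm{MMSE}(\sigma^2,\Phi)
&\ge\int_{\mathbb R^\ell}\big(p_kq_k\|f_k-h\|^2+p_mq_m\|f_m-h\|^2\big)\\
&\ge\frac12\int_{\mathbb R^\ell}\min\{p_kq_k,\,p_mq_m\}\,\|f_k-f_m\|^2>0 .
\end{aligned}
$$

The last integral does not depend on $\sigma$. $\blacksquare$

## Appendix B. Proof of Theorem 5

Let $\hat x$ and $r$ be as in Section IV-B. It suffices to bound, for each pair $(k,m)$,

$$
E_{km}=\mathbb E\big[\|\hat x-x\|^2\,\mathbf 1\{\hat x\in A_m\}\ \big|\ c=k\big].
$$

We condition on $c=k$ throughout, and fix a kernel satisfying (3) for the finitely many subspaces used below.

### A. The case $\dim(V_k+V_m)<\ell$

If $\hat x\in A_m$, then $\hat x-x$ lies in the fixed subspace $V_k+V_m+\mathbb R(\mu_k-\mu_m)$. This subspace has dimension at most $\ell$, so $\Phi$ is injective on it. By (5), $\|\hat x-x\|\le C\sigma r$ with $C$ independent of $x$, $w$ and $\sigma$. Thus $E_{km}=O(\sigma^2)$.

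### B. The case $\dim(V_k+V_m)\ge\ell$

Here $\Phi V_k+\Phi V_m=\mathbb R^\ell$. Let the rows of $P$ form an orthonormal basis of $(\Phi V_m)^\perp$, whose dimension is $d\ge\ell-s_{\max}$. Then $P\Phi V_k=\mathbb R^d$, so

$$
\xi=P\Phi(x-\mu_m)
$$

is a nondegenerate Gaussian vector in $\mathbb R^d$. In particular, it has a bounded density. Gaussian regression gives $(x,w)=M\xi+\eta$, where $M$ is a fixed matrix and $\eta$ is a Gaussian vector, not necessarily centered, that is independent of $\xi$.

Suppose that $4\sigma\|M\|\le1$ and $\hat x\in A_m$. Then $\xi=P\Phi(x-\hat x)$, so (5) gives $\|\xi\|\le2\sigma r$. It follows that

$$
r\le\|M\|\,\|\xi\|+\|\eta\|\le r/2+\|\eta\|,
$$

and hence $r\le2\|\eta\|$ and $\|\xi\|\le4\sigma\|\eta\|$. Using $\|\hat x-x\|\le2r$ and then conditioning on $\eta$,

$$
E_{km}\le16\,\mathbb E\big[\|\eta\|^2\,\mathbf 1\{\|\xi\|\le4\sigma\|\eta\|\}\big]\le C'\sigma^d\,\mathbb E\|\eta\|^{d+2}=O(\sigma^{\ell-s_{\max}}).
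$$

Since $\mathrm{MMSE}(\sigma^2,\Phi)\le\sum_{k,m}p_kE_{km}$, the theorem follows. $\blacksquare$
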